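\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools,microtype}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathfrak M}
\newcommand{\tr}{\mathsf T}
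\newcommand{\DM}{\mathrm{DM}_{\mathrm{gm}}}
\newcommand{\Morb}{M_{\mathrm{orb}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\title[Motivic mirror symmetry by reduction modulo primes]
{Motivic mirror symmetry for cluster varieties\\ by reduction modulo primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We give a short proof of the theorem of Liu and Liu that the rational
motive of a full-rank sink-recurrent cluster variety is the orbifold
motive of its Hu--Shende mirror. Skew-symmetrizable seeds are included,
as is the refinement by characters. The proof works one prime at a time.
Modulo $p$, raising cluster variables to suitable powers of $p$ performs
the $p$-primary part of Langlands duality, and nearby cycles turn a
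character of $p$-power order into a fixed locus with its age shift.
No quantization or Hochschild homology is used.
\end{abstract}
\maketitle

\section{Introduction}

Cluster varieties come in Langlands-dual pairs~\cite{FG}, and the duality
is a form of mirror symmetry. For full-rank sink-recurrent seeds, Hu and
Shende established its homological version, with a Deligne--Mumford
stack as the mirror~\cite{HS}. Liu and Liu then proved a motivic
version~\cite{LL}, by computing the Hochschild homology of a quantum
cluster algebra near $1$ and near another root of unity. In this paper we
prove their theorem by a much shorter argument, which stays within
commutative geometry.

Fix an extended exchange matrix of full column rank,
\[
 A=\begin{pmatrix}B\\ C\end{pmatrix}\in M_{N\times n}(\Z),\qquad N=n+f,
\]
and positive integers $d_i$ such that $DB$ is skew-symmetric for
$D=\diag(d_i)$. Let $X(A)$ be the spectrum of the complex cluster algebra
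$\cA(A)$; frozen variables are always inverted. Let $Y_B$ be the cluster
variety of $\bigl(\begin{smallmatrix}B\\I_n\end{smallmatrix}\bigr)$.
The mirror of $X(A)$ is
\[
 \cM_A=[P_A/H],\qquad P_A=Y_{-B^\tr}\times\Gm^f,\qquad H=\Gm^n.
\]
Here $q\in H$ multiplies the $i$th initial mutable variable by $q_i$,
the $i$th frozen variable of $Y_{-B^\tr}$ by $\prod_jq_j^{b_{ij}}$, and
the $i$th coordinate of $\Gm^f$ by $\prod_jq_j^{c_{ij}}$.

Motives are covariant and rational, so that $M(\Gm)=\Q\oplus\Q(1)[1]$.
We abbreviate $(a)[2a]$ to $\{a\}$. If $I_a\cM$ denotes the part of age
$a$ of the inertia stack of $\cM$, then
\[
 \Morb(\cM)=\bigoplus_a M(I_a\cM)\{a\}.
\]
Since $M([V/G])=M(V)^G$ for a finite group $G$~\cite{Cho}, this equals
$\bigoplus_{g,a}M(V^g_a)^G\{a\}$ for every presentation $\cM=[V/G]$ with
$G$ finite abelian. That is the formula used in~\cite{LL}.

\begin{theoremA}[Liu--Liu]
If $A$ has full rank and $B$ is skew-symmetrizable and sink-recurrent,
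then
\[
 M(X(A))\simeq\Morb(\cM_A)\qquad\text{in }\DM(\C;\Q).
\]
\end{theoremA}

Theorem~\ref{main} also recovers the finer statement of~\cite{LL} that
matches each character summand on the left with one sector on the right.

\subsection{Proof strategy}

The mechanism is visible for
$A=\bigl(\begin{smallmatrix}0\\p\end{smallmatrix}\bigr)$ with $p$ prime.
Then $X(A)=\{x\bar x=1+u^p\}$, and $\cM_A=[S/\mu_p]$ for the surface
$S=\{x\bar x=1+y\}$. Modulo $p$, the first equation becomes
$x\bar x=(1+u)^p$. This singular surface is universally homeomorphic to
$S$, and its singular point corresponds to the fixed point of $\mu_p$.
The $p-1$ vanishing cycles at that point account for the $p-1$ twisted
sectors.

In general, up to torus factors, $X(A)$ is an abelian cover of $Y_B$ and
the sectors of $\cM_A$ have the motives of fixed loci in $Y_{-B^\tr}$
(Proposition~\ref{reduction}). The characters of the cover and the
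sectors are both indexed by the finite group
\[
 \Xi=\{\xi\in(\Q/\Z)^n:A\xi=0\}.
\]
All the motives involved are sums of shifted Tate motives
(Theorem~\ref{splitting}). It therefore suffices to compare two
$\ell$-adic cohomology groups with their weights: that of a Kummer sheaf
$\cL_\xi$ on $Y_B$, and that of the fixed locus of $\xi$ in $Y_{-B^\tr}$.

We pass from $B$ to $-B^\tr=DBD^{-1}$ by conjugating successively by the
$p$-primary factors of $D$. At each step the two cluster varieties are
universally homeomorphic modulo $p$ (Lemma~\ref{frobenius}). In the same
step, nearby cycles remove the $p$-primary part of $\xi$ from the sheaf
and impose it as a fixed-point condition (Proposition~\ref{nearby}).
The objects compared are shifted rank-one local systems on smooth
varieties, so an isomorphism on one chart of a component extends to the
whole component. In particular, no compatibility between charts has to
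be checked.

\subsection{Related work}

The theorem, the plan of splitting both motives and counting Tate
summands, and the cancellation of torus factors are from~\cite{LL},
although we assume no result of that paper. Sections~\ref{sec:nearby}
and~\ref{sec:dual} below replace its Sections~4--6 and its appendix, that
is, the quantum localization and completion theorems, the Azumaya
algebra, the Fedosov resolution and the Kodaira--Spencer action. Hu and
Shende reduce homological mirror symmetry to principal coefficients
in~\cite{HS2}, and the relevance of fixed loci to cluster mirror symmetry
was pointed out in~\cite{CGSS}.

Lemma~\ref{frobenius} is a cluster analogue of Chevalley's special
isogenies. The underlying monomial map of seed tori is studied
in~\cite{ABHL}. Its counterpart at a root of unity is the quantum
Frobenius map of~\cite{FG}, in the form given
in~\cite[Proposition~5.1]{LL}.

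Lam and Speyer proved curious Lefschetz for cluster varieties by
Mayer--Vietoris and deduced that their Hodge structures
split~\cite{LS}; for sink-recurrent seeds see~\cite{GLSBS,GLSB}. Checking
the Lefschetz property on toric strata is an idea of Mellit~\cite{Mel}.
The splitting of the motives is due to Hlavinka~\cite{Hla} in the really
full-rank case and to~\cite[Theorem~3.1]{LL} in general. Both lift the
Hodge splitting using the injectivity of regulators. We avoid that step
by applying Deligne's Lefschetz argument~\cite{Del,VdB} directly to the
$K_2$-class of Fock and Goncharov.

\section{Integral cluster varieties and the mirror quotient}

\subsection{Sink covers}

A mutable vertex $s$ is a \emph{sink} if $b_{js}\ge0$ for all mutable
$j$. Write $\nu(s)$ for the set of mutable $j$ with $b_{js}>0$.

\begin{definition}
\emph{Sink-recurrent} seeds form the smallest mutation-closed class with
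two properties. It contains the seeds with $B=0$. It contains every seed
having a sink $s$ with $\nu(s)\ne\varnothing$ whose freezings at $\{s\}$
and at $\nu(s)$ are in the class.
\end{definition}

The freezing at $\{s\}\cup\nu(s)$ is then sink-recurrent too. Indeed, $s$
is isolated once $\nu(s)$ is frozen, and an isolated vertex takes no part
in the recursion. Conjugation of $B$ by a positive diagonal matrix
preserves signs and commutes with mutation and freezing. It therefore
preserves sink recurrence whenever the result is integral.

From now on $B$ is sink-recurrent, and $Y=Y_B$ is the spectrum of the
cluster algebra \emph{over $\Z$}. Its frozen variables define
$z=(z_1,\dots,z_n):Y\to\Gm^n$. Seeds are labeled by mutation sequences
$t$. In a given seed, let $x_1,\dots,x_{2n}$ be the extended cluster,
with $x_{n+i}=z_i$. Let $\alpha_i=(b_{ji})_j\in\Z^{2n}$ be the columns of
the exchange matrix, and put $y_i=x^{\alpha_i}$. Mutation at $k$ reads
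\begin{equation}\label{mutation}
 x_kx_k'=x^{[-\alpha_k]_+}(1+y_k),\qquad
 \alpha_k'=-\alpha_k,\qquad
 \alpha_i'=\varepsilon(\alpha_i+[b_{ki}]_+\alpha_k)\quad(i\ne k).
\end{equation}
Here $\varepsilon$ is the involution of $\Z^{2n}$ that sends $e_k$ to
$-e_k+[-\alpha_k]_+$ and fixes the other basis vectors; it fixes
$\alpha_k$. By induction, $\alpha_1,\dots,\alpha_n$ are part of a basis of
$\Z^{2n}$ in every seed.

Suppose that $I\subset\{1,\dots,n\}$ satisfies $b_{ij}=0$ for all
$i,j\in I$ in the seed $t$. The \emph{isolated chart} $U_{t,I}\subset Y$
is the open set where the $x_j$ with $j\notin I$ are invertible. Put
\[
 S=\Spec\Z[x,\bar x,y^{\pm1}]/(x\bar x-1-y),\qquad o=\{x=\bar x=0\}\subset S.
\]
Note that $S$ is open in $\A^2_\Z$.

\begin{lemma}\label{charts}
\leavevmode
\begin{enumerate}
\item[(a)] $U_{t,I}\simeq S^I\times T$ for a split torus $T$. The $i$th
copy of $S$ has coordinates $x=x_i$ and $y=y_i$. The $y_i$ with $i\in I$
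and the characters of $T$ generate the group of Laurent monomials in the
$x_j$ with $j\notin I$.
\item[(b)] Suppose that a property of open subsets of $Y$ holds for the
isolated charts, and holds for $U\cup U'$ whenever it holds for $U$, $U'$
and $U\cap U'$. Then it holds for $Y$.
\item[(c)] $Y$ is smooth over $\Z$ with integral fibers, and no cluster
variable vanishes identically on a fiber.
\end{enumerate}
\end{lemma}

\begin{proof}
We use three facts from~\cite[Lemmas~1 and~2, Proposition~3]{Mul}, all
valid over $\Z$. The localization of a cluster algebra $\cA$ at some
variables of a seed lies between the cluster algebra $\cA^\dagger$ and
the upper algebra $\cU^\dagger$ of the corresponding freezing. The
equality $\cA=\cU$ holds when the principal part is zero. It also holds
when $\Spec\cA$ is covered by such localizations with
$\cA^\dagger=\cU^\dagger$.

(a) By the first two facts, $\cO(U_{t,I})$ is generated over
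$\Z[x_j^{\pm1}:j\notin I]$ by $x_i$ and $(1+y_i)/x_i$ for $i\in I$. These
$y_i$ are monomials in the $x_j$ with $j\notin I$, and they extend to a
basis of the group of such monomials.

(b) At a sink $s$, the exchange relation has the form
$x_sx_s'=m_1+m_2\prod_{j\in\nu(s)}x_j^{b_{js}}$ with frozen units $m_1,m_2$.
Thus $x_s$ and $\prod_{j\in\nu(s)}x_j$ have no common zero. Induction on
the number of mutable vertices now shows that every sink-recurrent
freezing of a seed of $Y$ satisfies $\cA^\dagger=\cU^\dagger$, and that
its spectrum is an open subset of $Y$ with the given property. The
inductive step uses the freezings at $\{s\}$, $\nu(s)$ and
$\{s\}\cup\nu(s)$.

(c) By (b), finitely many isolated charts cover $Y$. Each is smooth with
integral fibers and contains the seed torus $U_{t,\varnothing}$. The tori
of adjacent seeds meet in every fiber, along $1+y_k\ne0$. Hence in each
fiber all charts have the same generic point.
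\end{proof}

\subsection{Fixed loci}

Let $h\in(\Q/\Z)^n$ satisfy $B^\tr h=0$. Give the initial variable $x_i$
degree $h_i$ and each $z_i$ degree zero. By~\eqref{mutation} and
induction, all cluster variables are homogeneous and all $y_i$ have degree
zero. Let $h^t$ be the vector of degrees of the mutable variables in the
seed $t$. Mutation at $k$ changes only its $k$th entry:
\begin{equation}\label{h-rule}
 h_k'=-h_k+\sum_{i\le n}[-b_{ik}]_+h_i.
\end{equation}
Let $Y^h\subset Y$ be cut out by the homogeneous functions of nonzero
degree. Over $\C$ it is the fixed locus of the diagonal automorphism
$\exp(2\pi\sqrt{-1}\,h)$. For $J\subset I$ put
$Z_J=o^J\times S^{I\setminus J}\times T\subset U_{t,I}$. Writing $\supp$
for the set of indices of nonzero entries, we have
\begin{equation}\label{fixed}
 Y^h\cap U_{t,I}=
 \begin{cases}
 Z_J&\text{if }J=\supp h^t\text{ is contained in }I,\\
 \varnothing&\text{otherwise.}
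 \end{cases}
\end{equation}
So $Y^h=\coprod_aY^h_a$, where $Y^h_a$ is smooth over $\Z$ and has
codimension $2a$. The normal coordinates $x_i,\bar x_i$ have opposite
nonzero degrees, so the age along $Y^h_a$ is $a$.

\subsection{Reduction to principal coefficients}

In this subsection we work over $\C$. Let $\widetilde T\to\Gm^n$ be the
isogeny whose source has character lattice $\{r\in\Q^n:Ar\in\Z^N\}$. Its
kernel $\Gamma$ has character group $\Xi$. Put
$\widetilde Y=Y_B\times_{\Gm^n}\widetilde T$. The matrix $A$ embeds this
lattice in $\Z^N$ as a direct summand. Hence the homomorphism
$\Gm^N\to\Gm^n$ given by the columns of $A$ factors as
\begin{equation}\label{factor}
 \Gm^N\simeq\widetilde T\times\Gm^f\longrightarrow\widetilde T
 \longrightarrow\Gm^n.
\end{equation}
Its kernel $\Gamma\times\Gm^f$ acts on $X(A)$ by scaling the initial
variables, and $\Gamma$ is the component group of this kernel.

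On the mirror side, $H$ acts on the frozen torus $\Gm^N$ of $P_A$ through
a homomorphism $H\to\Gm^N$ with kernel $G=\exp(2\pi\sqrt{-1}\,\Xi)$. Only
elements of $G$ can have fixed points. Thus
$I_a\cM_A=\coprod_{\xi\in\Xi}\cM^\xi_a$, where $\cM^\xi_a$ is the part of
age $a$ of $[P_A^\xi/H]$.

\begin{proposition}\label{reduction}
There are isomorphisms, the first of them $\Gamma$-equivariant,
\begin{align*}
 M(X(A))\otimes M(\Gm^n)&\simeq M(\widetilde Y)\otimes M(\Gm^f),\\
 M(\cM^\xi_a)\otimes M(\Gm^n)&\simeq
 M\bigl((Y_{-B^\tr})^\xi_a\bigr)\otimes M(\Gm^f).
\end{align*}
\end{proposition}

\begin{proof}
Since $\Hom(\Q,\Q(1)[1])=\C^\times\otimes\Q$, a torsion point of a torus
$T$ and the identity point define the same map $\Q\to M(T)$. So, as
observed in~\cite{LL}, torsion points act trivially on the motive of any
smooth $T$-variety.

By the separation formula~\cite[Corollary~6.3]{FZ}, every cluster variable
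is a frozen Laurent monomial times $x^gF(y_1,\dots,y_n)$ in terms of the
initial seed, where $g\in\Z^n$ and the polynomial $F$ do not depend on the
frozen rows. Pull $Y_B$ back along the flat map~\eqref{factor}, that is,
substitute $z_j=q^{B_{*,j}}u^{C_{*,j}}$ with $(q,u)\in\Gm^n\times\Gm^f$.
The resulting ring is the subring of $\C[x^{\pm1},q^{\pm1},u^{\pm1}]$
generated by $q^{\pm1}$, $u^{\pm1}$ and the $x^gF(y)$. In the variables
$\tilde x_i=q_ix_i$ we have $y_j=\tilde x^{B_{*,j}}u^{C_{*,j}}$, so this
ring is $\cA(A)[q^{\pm1}]$. Therefore
$X(A)\times\Gm^n\simeq\widetilde Y\times\Gm^f$. On the left $\Gamma$ acts
by scaling $(\tilde x,u)$ and translating $q$, which gives the first
isomorphism.

Choose a subtorus $T'\subset\Gm^N$ complementary to the image of $H$, and
let $W\subset P_A$ be its preimage. The action map $H\times W\to P_A$ is a
base change of the isogeny $H\times T'\to\Gm^N$, hence a $G$-torsor. So
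$W$ is smooth, $\cM_A=[W/G]$, and $(P_A)^\xi_a=(H\times W^\xi_a)/G$. As $G$
acts trivially on $M(H)$, the motive of the last quotient is
$M(H)\otimes M(W^\xi_a)^G$. This is the second isomorphism.
\end{proof}

\section{Splitting by a motivic Lefschetz class}

Call a motive \emph{split Tate} if it is a finite sum
$M=\bigoplus_{i,j}\Q(j)[i]^{\oplus\beta_{ij}}$, and then put
$\tau(M)=\sum\beta_{ij}v^iw^j$. Each $\Q(j)[i]$ has endomorphism ring $\Q$.
By the Krull--Schmidt theorem, $\tau(M)$ is well defined and direct
summands of split Tate motives are split Tate. The same holds after
extending the coefficient field.

\begin{theorem}\label{splitting}
Let $B^\tr h=0$, and let $V\to Y^h_a$ be the pullback along $z$ of an
isogeny from a split torus to $\Gm^n$. Over a sufficiently large number
field, $M(V)$ is split Tate.
\end{theorem}

A motive is \emph{mixed Tate} if it lies in the triangulated category
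generated by the $\Q(j)$. Such a motive has a finite functorial filtration,
given by triangles $M_{\ge j}\to M\to M_{<j}$. The graded piece $\gr_jM$ is
a sum of shifts of $\Q(j)$, and $\gr$ is an exact tensor functor which
detects zero objects \cite[\S1]{Lev}, \cite{HK}. We call $L:M\to M(2)[2]$
\emph{Lefschetz with center $e$} if $M$ is mixed Tate and $L^j$ induces an
isomorphism
\begin{equation}\label{lefschetz}
 \gr_{e+j}M\xrightarrow{\ \sim\ }(\gr_{e-j}M)(2j)[2j]
 \qquad\text{for all }j\ge1.
\end{equation}
By the five lemma, if this holds for two terms of a triangle compatible
with $L$, it holds for the third.

\begin{lemma}\label{deligne}
A motive with a Lefschetz operator is split Tate.
\end{lemma}

\begin{proof}
We follow~\cite{Del,VdB}, and assume only that there are maps
$L_j:M\to M(2j)[2j]$ inducing isomorphisms~\eqref{lefschetz}. Induct on the
least $b\ge0$ such that $\gr_iM=0$ for $|i-e|>b$. The case $b=0$ is clear.
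For $b>0$ we have maps $\iota:\gr_{e+b}M\to M$ and $\pi:M\to\gr_{e-b}M$ with
$\pi\iota=0$. The composite $\pi(2b)[2b]\circ L_b\circ\iota$ is invertible,
so $\iota$ has a retraction and $\pi$ has a section. Hence
$M\simeq\gr_{e+b}M\oplus M'\oplus\gr_{e-b}M$. The components
$M'\to M'(2j)[2j]$ of the $L_j$ satisfy the same hypothesis, and induction
applies to $M'$.
\end{proof}

For smooth $V$, cap product with a class $\omega\in H^2(V,\Q(2))$ is a map
$M(V)\to M(V)(2)[2]$. It commutes with the Mayer--Vietoris and Gysin
triangles of $V$ (see~\cite{Deg}). For a split torus $T$ of dimension $2e$
we have $\gr_jM(T)=\bigwedge^jX_*(T)_\Q(j)[j]$, and $\omega$ acts on
$\gr M(T)$ by contraction with its \emph{leading term}
$\gr_2\omega\in\bigwedge^2X^*(T)_\Q$. A symbol $\{\chi,\chi'\}$ of characters
has leading term $\chi\wedge\chi'$. Symbols with a constant entry, and
classes from the ground field, have leading term zero. If the leading term
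is nondegenerate, then $\omega$ is Lefschetz with center $e$, by the
Lefschetz theorem for the exterior algebra of a symplectic vector space.

If $V$ is smooth and connected over a field $F$ of characteristic zero,
there is an exact sequence
\begin{equation}\label{gersten}
 0\to H^2(V,\Q(2))\to K_2(F(V))_\Q\xrightarrow{\ \text{tame}\ }
 \bigoplus_{\operatorname{codim}Z=1}F(Z)^\times\otimes\Q.
\end{equation}
This follows from the coniveau spectral sequence and the computation of
motivic cohomology in weights $0$ and $1$ and in bidegree
$(2,2)$~\cite[Lectures~4 and~5]{MVW}. For example, $\{y,x\}$ extends to a
class $\omega_S$ on $S_\Q$, because $y=-1$ on the line $x=0$. The next lemma
constructs the class of~\cite[\S6]{FG}, which lifts the form
of~\cite{GSV}.

\begin{lemma}\label{class}
There is a class $\omega\in H^2(Y_\Q,\Q(2))$ whose restriction to each
isolated chart $S^I\times T$ is
\[
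 \sum_{i\in I}d_i^{-1}\operatorname{pr}_i^*\omega_S+\omega_0.
\]
Here $\omega_0$ is a rational combination of symbols in the $y_i$, $i\in I$,
and the characters of $T$. Setting these $y_i$ equal to $1$ in $\omega_0$
gives a class on $T$ with nondegenerate leading term.
\end{lemma}

\begin{proof}
In the initial seed, define
\[
 \omega=\sum_{i<j}\Omega_{ij}\{x_i,x_j\}\in K_2(\Q(Y))_\Q,\qquad
 \Omega=\begin{pmatrix}BD^{-1}&-D^{-1}\\D^{-1}&0\end{pmatrix}.
\]
We claim that in every seed $\omega$ has this form for a nonsingular
alternating matrix $\Omega$ with $\Omega e_i=\alpha_i/d_i$ for $i\le n$. Assume
this in one seed and mutate at $k$. The terms containing $x_k$ sum to
$d_k^{-1}\{y_k,x_k\}$. Since $\{y_k,1+y_k\}=0$ rationally, \eqref{mutation}
gives $\{y_k,x_k\}=\{y_k,x^{[-\alpha_k]_+}/x_k'\}$. So the new matrix is
$\Omega'=\varepsilon\Omega\varepsilon^\tr$. It satisfies
$\Omega'e_k=\alpha_k'/d_k$. For $i\ne k$, the identity
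$[-b_{ik}]_+/d_k=[b_{ki}]_+/d_i$ gives
\[
 \Omega'e_i=\varepsilon\Omega(e_i+[-b_{ik}]_+e_k)=\alpha_i'/d_i.
\]
This proves the claim.

On $U_{t,I}$ it follows that
$\omega=\sum_{i\in I}d_i^{-1}\{y_i,x_i\}+\omega_0$, where $\omega_0$ involves
only the $x_j$ with $j\notin I$. So $\omega$ has no tame symbols on any
isolated chart, and~\eqref{gersten} extends it to $Y_\Q$ with the stated
restrictions. The top exterior power of $\Omega$ is a multiple of
$\bigwedge_{i\in I}(y_i\wedge x_i)$ times the top power of the leading term of
$\omega_0|_T$. As $\Omega$ is nonsingular, that leading term is nondegenerate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{splitting}]
By Lemma~\ref{deligne}, it is enough to show that $\omega$ is Lefschetz on
$M(V)$ with center $n-a$. By Mayer--Vietoris and Lemma~\ref{charts}(b), we may
restrict to an isolated chart. There $Y^h_a$ is empty or equals $Z_{J_0}$ with
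$|J_0|=a$. Decompose each remaining factor $S$ into the line $x=0$ and the
torus $x\ne0$. This divides $Z_{J_0}$ into smooth strata
\[
 \A^c\times T_J,\qquad T_J=(\Gm^2)^{I\setminus J}\times T,\qquad
 J_0\subset J\subset I,
\]
of codimension $c=|J|-a$, with $\dim T_J=2(n-a-c)$.

On such a stratum, $y_i=-1$ and $\operatorname{pr}_i^*\omega_S$ is constant
for $i\in J$. So the leading term of $\omega$ on $T_J$ is
$\sum_{i\in I\setminus J}d_i^{-1}y_i\wedge x_i$ plus that of $\omega_0$ with
the $y_i$, $i\in J$, deleted. It is nondegenerate, by the computation of the top
power in Lemma~\ref{class}. The $z_i$ restrict to characters of $T_J$ up to
sign. Hence over a large number field the preimage of the stratum in $V$ is a
disjoint union of products $\A^c\times T_J'$, with $T_J'\to T_J$ an isogeny.
Thus $\omega$ is Lefschetz with center $n-a$ on each $M(T_J')\{c\}$. Adding the
strata in order of increasing codimension and using the Gysin triangles
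completes the proof.
\end{proof}

\section{Kummer sheaves and nearby cycles}\label{sec:nearby}

Fix an integer $m\ge1$ and a prime $\ell\nmid m$. Put
$\Lambda=\overline\Q_\ell$ and fix an embedding $\Q(\mu_m)\subset\Lambda$. In this
section and the next, all elements of $\Q/\Z$ are killed by $m$, and all ground
fields of characteristic zero contain $\Q(\mu_{2m})$. For a prime $p$, write
$c=c_p+c_{p'}$ for the decomposition of a torsion element into its $p$-primary
and prime-to-$p$ parts.

The \emph{Kummer sheaves} $\cK_c$ on $\Gm$, for $c\in\frac1m\Z/\Z$, are the
rank-one eigensheaves in $[m]_*\Lambda=\bigoplus_c\cK_c$. For a unit $g$, the
sheaf $g^*\cK_c$ is multiplicative in $g$ and additive in $c$. If $c_p=0$,
then $\cK_c$ comes from a cover of degree prime to $p$, so it extends to residue
characteristic $p$ with the same properties.

\subsection{The rank-one calculation}

Let $p\ne\ell$, and let $K$ be a finite extension of $\Q_p$ with ring of integers
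$\cO$ and residue field $\kappa$. Let $V$ be a separated $\cO$-scheme of finite
type and $\cF$ a constructible $\Lambda$-complex on $V_K$. The nearby cycles
$R\Psi\cF$ form a complex on $V_{\bar\kappa}$ with a compatible action of
$\Gal(\bar K/K)$, and there is a natural equivariant map
\[
 \gamma:R\Gamma(V_{\bar K},\cF)\longrightarrow R\Gamma(V_{\bar\kappa},R\Psi\cF).
\]
We use the following general facts from~\cite[XIII, \S2.1]{SGA7} and, for
external products, \cite[Th\'eor\`eme~4.7]{Ill}.
\begin{enumerate}
\item[(N1)] If $V$ is smooth over $\cO$ and $\cF$ extends to a local system on
$V$, then $R\Psi\cF$ is the restriction of that extension to $V_{\bar\kappa}$.
\item[(N2)] $R\Psi$ commutes with smooth pullback, proper pushforward and
external tensor products, compatibly with $\gamma$.
\item[(N3)] $\gamma$ is an isomorphism for the constant sheaf on the complement of
a relative normal crossings divisor in a smooth proper $\cO$-scheme. We need
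this only for $\Spec\cO$, $\A^1$ and $\Gm$.
\end{enumerate}
Call $(V,\cF)$ \emph{good} if $\gamma$ is an isomorphism. Goodness passes to
direct summands, cones and external products. For proper $\pi:V\to V'$, the pair
$(V,\cF)$ is good if and only if $(V',R\pi_*\cF)$ is. By Mayer--Vietoris, if
$\cF$ is good on three of the open sets $U$, $U'$, $U\cap U'$, $U\cup U'$, it is
good on the fourth.

\begin{lemma}\label{rank-one}
The pairs $(\Gm,\cK_c)$ and $(S,y^*\cK_c)$ are good. If $c_p\ne0$, then
\[
 R\Psi\cK_c=0,\qquad R\Psi(y^*\cK_c)\simeq\Lambda_o\{-1\},
\]
where $\Lambda_o$ is the skyscraper sheaf at $o$.
\end{lemma}

\begin{proof}
The map $[m]:\Gm\to\Gm$ is finite over $\cO$. So $[m]_*\Lambda$ and its summands
$\cK_c$ are good, and $\bigoplus_cR\Psi\cK_c$ is the sheaf $[m]_*\Lambda$ of the
special fiber. The stalks of that sheaf have dimension $m'$, the prime-to-$p$
part of $m$. By (N1), the $m'$ summands with $c_p=0$ already have rank one each.
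The others therefore vanish.

Let $\pi:\widehat S\to\A^1_x\times\mathbb G_{m,y}$ be the blowup of the section
$\sigma=(0,-1)$; compare~\cite{GHK}. Its two standard charts are $S$, with
$\bar x=(1+y)/x$, and $\A^1\times\Gm$, with coordinates $(1/\bar x,y)$. They meet
in $\Gm\times\Gm$. The sheaf $\cK_c$ is trivial at $-1$ because
$\mu_{2m}\subset K$, so there is a triangle
\[
 y^*\cK_c\longrightarrow R\pi_*(y^*\cK_c)\longrightarrow\Lambda_\sigma\{-1\}.
\]
Its outer terms are good. Hence $y^*\cK_c$ is good on $\widehat S$. It is also
good on $\A^1\times\Gm$ and on $\Gm\times\Gm$, and therefore on $S$.

Now let $c_p\ne0$. Since $H^*(\mathbb G_{m,\bar K},\cK_c)=0$, the same cover and
triangle give $R\Gamma(S_{\bar K},y^*\cK_c)=\Lambda\{-1\}$. The map $y:S\to\Gm$ is
smooth away from $o$, so $R\Psi(y^*\cK_c)$ is supported at $o$ by (N2). By
goodness its stalk there is $\Lambda\{-1\}$.
\end{proof}

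\subsection{Nearby cycles on a cluster variety}

For $r\in(\Q/\Z)^n$ with $Br=0$, put $\cL_r=\bigotimes_iz_i^*\cK_{r_i}$. In each
seed $t$ there is a unique $r^t\in(\Q/\Z)^n$ such that
\begin{equation}\label{r-def}
 \sum_ir^t_i\alpha_i=(0,r)\in(\Q/\Z)^{2n}.
\end{equation}
Uniqueness holds because the $\alpha_i$ are part of a basis. In the initial seed
$r^t=r$. Since $\varepsilon$ fixes $(0,r)$, formula~\eqref{mutation} shows
that~\eqref{r-def} persists under mutation at $k$ if we change only the $k$th
entry, by
\begin{equation}\label{r-rule}
 r_k'=-r_k+\sum_{i\le n}[b_{ki}]_+r_i.
\end{equation}
Given also $h$ with $B^\tr h=0$, define a complex on $Y$ in characteristic zero by
\[
 \cF_B(r,h)=\bigoplus_a\cL_r|_{Y^h_a}\{-a\},
\]
where sheaves on closed subschemes are extended by zero.

\begin{proposition}\label{nearby}
The pair $(Y_\cO,\cF_B(r,h))$ is good. On an isolated chart $U_{t,I}$, put
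$J=\supp h^t\cup\supp r^t_p$. Then, Galois-equivariantly,
\[
 R\Psi\cF_B(r,h)|_{U_{t,I}}\simeq
 \begin{cases}
 \cL_{r_{p'}}|_{Z_J}\{-|J|\}&\text{if }J\subset I,\\
 0&\text{otherwise.}
 \end{cases}
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{charts}(b), goodness too may be checked on $U_{t,I}$. Put
$J_0=\supp h^t$. If $J_0\not\subset I$, the complex vanishes on this chart
by~\eqref{fixed}. Otherwise it is $\cL_r|_{Z_{J_0}}\{-|J_0|\}$. Using
Lemma~\ref{charts}(a), write
\[
 (0,r)=\sum_{i\in I}c_i\alpha_i+\theta,\qquad \theta\in X^*(T)\otimes\Q/\Z.
\]
Then $\cL_r|_{Z_{J_0}}$ is an external product. Its factors are the trivial sheaf
on $o^{J_0}$, the sheaves $y^*\cK_{c_i}$ on $S$ for $i\in I\setminus J_0$, and the
Kummer sheaves given by the coordinates of $\theta$ on the factors of $T$. So it
is good by Lemma~\ref{rank-one}.

Compare the $p$-primary parts of this expression and of~\eqref{r-def}. Since the
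$\alpha_i$ are part of a basis, $\theta_p=0$ if and only if $\supp r^t_p\subset I$,
and in that case $(c_i)_p=(r_i^t)_p$ for $i\in I$. If $\theta_p\ne0$, one factor of
$T$ has zero nearby cycles. If $\theta_p=0$, each $i\in J\setminus J_0$ contributes
$\Lambda_o\{-1\}$, and (N1) applies to all other factors. The formula follows from
(N2).
\end{proof}

\section{The special fiber and Langlands duality}\label{sec:dual}

\subsection{The special isogeny}

\begin{lemma}\label{frobenius}
Let $\Delta=\diag(\delta_i)$, where each $\delta_i\ge1$ is a power of $p$, and
suppose that $B^\sharp=\Delta B\Delta^{-1}$ is integral. There is a universal
homeomorphism $\psi:(Y_{B^\sharp})_{\Fp}\to(Y_B)_{\Fp}$ such that, in every seed
and for all $i\le n$,
\[
 \psi^*x_i=(x_i^\sharp)^{\delta_i},\qquad
 \psi^*z_i=(z_i^\sharp)^{\delta_i},\qquad
 \psi^*y_i=(y_i^\sharp)^{\delta_i}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{charts}(c), the coordinate rings $R$ and $R^\sharp$ of the two fibers
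are domains. Their fraction fields are freely generated by the initial extended
clusters, and their cluster variables are nonzero. The first two formulas in the
initial seed define an embedding $\psi^*$ of fraction fields.

Put $\delta_{n+i}=\delta_i$. The identity $\delta_ib_{ik}=b^\sharp_{ik}\delta_k$
holds for all $2n$ rows in the initial seed, and it is preserved by mutation.
Suppose that the first two formulas hold in some seed. Then $\psi^*$ sends each
monomial in the $k$th exchange binomial to the $\delta_k$th power of the
corresponding monomial for $B^\sharp$. This gives the third formula. In
characteristic $p$ it also gives $\psi^*x_k'=(x_k^{\sharp\prime})^{\delta_k}$. So
the formulas hold in all seeds.

Thus $\psi^*$ embeds $R$ in $R^\sharp$, and the image contains the
$(\max_i\delta_i)$th power of every element. Hence $\psi$ is finite, surjective and
radicial.
\end{proof}

\subsection{Trading characters for fixed loci}

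The $\ell$-adic realization~\cite{Hub} of a split Tate motive $M$ over a number
field has $H^i=\bigoplus_j\Lambda(-j)^{\oplus\beta_{ij}}$, with the multiplicities
$\beta_{ij}$ of $\tau(M)$. Apply Theorem~\ref{splitting} to the $m$th power isogeny
and take the summand belonging to $\cL_r$. Over a large number field this gives an
isomorphism of Galois representations
\[
 H^i(Y_{\overline\Q},\cF_B(r,h))\simeq\bigoplus_j\Lambda(-j)^{\oplus\beta_{ij}}.
\]
Define $\tau_B(r,h)=\sum\beta_{ij}v^iw^j$ with these multiplicities. For every
$p\ne\ell$, the cyclotomic character has infinite order on every open subgroup of
$\Gal(\overline\Q_p/\Q_p)$. So $\tau_B(r,h)$ can be read off from the action of any
sufficiently small such subgroup.

\begin{theorem}\label{duality}
Let $B\xi=0$, and let $m$ be divisible by all $d_i$ and by the order of $\xi$. Then
\[
 \tau_B(\xi,0)=\tau_{-B^\tr}(0,\xi).
\]
\end{theorem}

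\begin{proof}
Let $\Sigma$ be a set of prime divisors of $m$, and $\Sigma^c$ the set of the
remaining ones. Write $D=D_\Sigma D_{\Sigma^c}$ and $\xi=\xi_\Sigma+\xi_{\Sigma^c}$ for
the corresponding primary decompositions, and put
\[
 B_\Sigma=D_\Sigma BD_\Sigma^{-1},\qquad
 r=D_\Sigma\,\xi_{\Sigma^c},\qquad h=D_{\Sigma^c}\,\xi_\Sigma.
\]
At each prime, an entry of $B_\Sigma$ has the same valuation as the corresponding
entry of $B$ or of $DBD^{-1}=-B^\tr$. So $B_\Sigma$ is integral. It is
skew-symmetrizable and sink-recurrent, and $-B_\Sigma^\tr=B_{\Sigma^c}$. In
particular $B_\Sigma r=0$ and $B_\Sigma^\tr h=0$. The triple $(B_\Sigma,r,h)$ is
$(B,\xi,0)$ when $\Sigma$ is empty, and $(-B^\tr,0,\xi)$ when $\Sigma^c$ is empty. It
suffices to show that $\tau_{B_\Sigma}(r,h)$ is unchanged when a prime
$p\in\Sigma^c$ is added to $\Sigma$. Mark the data for $\Sigma\cup\{p\}$ by $\sharp$.

Define $\xi^t$ by the rule~\eqref{r-rule} for $B$. Multiplication by $D_\Sigma$
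carries this rule to~\eqref{r-rule} for $B_\Sigma$. Multiplication by $D_{\Sigma^c}$
carries it to~\eqref{r-rule} for $-B_\Sigma^\tr$, which is~\eqref{h-rule} for
$B_\Sigma$. Thus $r^t=D_\Sigma\xi^t_{\Sigma^c}$ and $h^t=D_{\Sigma^c}\xi^t_\Sigma$ in
every seed. In both formulas the matrix acts invertibly on the relevant torsion.
Consequently
\begin{equation}\label{supports}
 \supp h^t\cup\supp r^t_p=\supp\xi^t_{\Sigma\cup\{p\}}=\supp(h^\sharp)^t,
 \qquad r^\sharp=D_{\{p\}}r_{p'}.
\end{equation}

Take $\psi:Y^\sharp_{\Fp}\to Y_{\Fp}$ from Lemma~\ref{frobenius}, where now
$Y=Y_{B_\Sigma}$ and $\Delta=D_{\{p\}}$. Then
$\psi^*\cL_{r_{p'}}\simeq\cL_{r^\sharp}$, and $\psi$ identifies the charts $U_{t,I}$
and their subsets $Z_J$ on the two sides. Embed $\overline\Q$ in $\overline\Q_p$, take
$K$ large, and put
\[
 \mathcal N=\psi^*R\Psi\cF_{B_\Sigma}(r,h),\qquad
 \mathcal N^\sharp=R\Psi\cF_{B^\sharp}(r^\sharp,h^\sharp).
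\]
By Proposition~\ref{nearby} and~\eqref{supports}, these complexes are equivariantly
isomorphic on every isolated chart. Both are supported on the special fiber of
$(Y^\sharp)^{h^\sharp}$. On each connected component $Z$ of that fiber, both are
rank-one local systems placed in the single degree $\operatorname{codim}Z$.

Since $Z$ is smooth and connected, the fundamental group of a nonempty open subset
surjects onto that of $Z$. So the isomorphism on one chart meeting $Z$ extends
uniquely to $Z$. Enlarge $K$ so that its Galois group preserves every component.
The extension is then equivariant, by uniqueness. Hence $\mathcal N$ and
$\mathcal N^\sharp$ have isomorphic cohomology as Galois representations. A universal
homeomorphism does not change \'etale cohomology~\cite[VIII, 1.1]{SGA4}, so goodness
gives
\[
 H^i(Y_{\bar K},\cF_{B_\Sigma}(r,h))
 \simeq H^i(Y^\sharp_{\bar\kappa},\mathcal N)
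 \simeq H^i(Y^\sharp_{\bar\kappa},\mathcal N^\sharp)
 \simeq H^i(Y^\sharp_{\bar K},\cF_{B^\sharp}(r^\sharp,h^\sharp))
\]
as representations of $\Gal(\bar K/K)$. Therefore
$\tau_{B_\Sigma}(r,h)=\tau_{B^\sharp}(r^\sharp,h^\sharp)$.
\end{proof}

\section{The motivic comparison}

Take $m=|\Xi|\prod_id_i$ and $E=\Q(\mu_m)$. Regard $\xi\in\Xi$ as a character of the
component group $\Gamma$, and let $M(X(A);E)_\xi$ be the corresponding summand of the
motive with coefficients in $E$.

\begin{theorem}\label{main}
Under the hypotheses of Theorem~A, for every $\xi\in\Xi$,
\[
 M(X(A);E)_\xi\simeq\bigoplus_aM(\cM^\xi_a;E)\{a\}.
\]
With rational coefficients, $M(X(A))\simeq\Morb(\cM_A)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{splitting}, the right sides in Proposition~\ref{reduction} are split
Tate. So are the direct summands $M(X(A))$, $M(X(A);E)_\xi$ and $M(\cM^\xi_a)$. The
$\xi$-eigenspace of $H^*(\widetilde Y,\Lambda)$ is $H^*(Y_B,\cL_\xi)$, and
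$\tau(M(\Gm))=1+vw$. Proposition~\ref{reduction} and Theorem~\ref{duality} now give
\begin{align*}
 (1+vw)^n\,\tau\bigl(M(X(A);E)_\xi\bigr)
 &=(1+vw)^f\,\tau_B(\xi,0)=(1+vw)^f\,\tau_{-B^\tr}(0,\xi)\\
 &=(1+vw)^n\,\tau\Bigl(\bigoplus_aM(\cM^\xi_a)\{a\}\Bigr).
\end{align*}
Cancel $(1+vw)^n$ in $\Z[v,w]$. A split Tate motive is determined by $\tau$, so the
first assertion follows. Summing over $\xi$ gives
$\tau(M(X(A)))=\tau(\Morb(\cM_A))$, which proves the second.
\end{proof}

\begin{remark}
The sector $\cM^\xi_a$ has dimension $N-2a$, so dualizing and applying $\{N\}$ gives
the comparison with compact supports, with the same age twists. The consequences for
higher Chow groups and $K$-theory follow formally, as in~\cite[Corollary~7.2]{LL}.
\end{remark}

\end{document}
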